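\documentclass[a4paper,USenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\nolinenumbers
\hideLIPIcs

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\cvrp}{\textsc{Euclidean CVRP}\xspace}
\newcommand{\etsp}{\textsc{Euclidean TSP}\xspace}
\newcommand{\mypara}[1]{\medskip\noindent{\sffamily\bfseries #1}}

\title{Euclidean Vehicle Routing in Subexponential Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Capacitated vehicle routing, exact algorithms, geometric separators}

\begin{document}
\maketitle

\begin{abstract}
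We study exact algorithms for capacitated vehicle routing with unit demands, where $n$ points in the plane must be served from a depot by tours that each visit at most $k$ of them. We prove the following for inputs of polynomial spread.
\begin{itemize}
\item For every capacity $k$, an optimal solution can be computed in $2^{O(n^{2/3}\log^{4/3} n)}$ time. When $k\geq\sqrt{n}$ the running time drops to $n^{O(\sqrt{n})}$, and no assumption on the spread is needed.
\item For every constant capacity, an optimal solution can be computed in $2^{O(\sqrt{n})}$ time, which matches the bound known for \etsp.
\end{itemize}
To our knowledge, no algorithm with running time $2^{O(n^{1-c})}$, for a constant $c>0$, was known even for $k=3$. We obtain such a running time for all capacities, in any fixed dimension, whenever the spread is at most $2^{n^{1-\Omega(1)}}$. The main tool is a packing property for the tours of an optimal solution.
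\end{abstract}

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------
The \textsc{Capacitated Vehicle Routing Problem} asks for the cheapest way to supply a set of customers from a depot, using vehicles that can each carry a limited load. It goes back to Dantzig and Ramser~\cite{DR59} and is one of the central problems of operations research. We consider the Euclidean version with unit demands. An instance of \cvrp consists of a set $P$ of $n$ customers in $\Reals^d$, a depot $o\in\Reals^d$, and a capacity~$k$. We must find tours of minimum total length that together serve all customers, where each tour starts and ends at $o$ and serves at most $k$ customers.

For $k\leq 2$ this is a matching problem. For $k=n$ it is \etsp, so the problem is NP-hard. Most theoretical work has therefore been on approximation. Haimovich and Rinnooy Kan~\cite{HR85} gave a PTAS in the plane for constant~$k$. The range of capacities was enlarged by Asano~\etal~\cite{AKTT97} and by Adamaszek~\etal~\cite{ACL10}, and Das and Mathieu~\cite{DM15} gave a quasi-polynomial scheme for all capacities.

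\medskip
Our focus is on solving the problem exactly. Dynamic programming over subsets, in the style of Bellman~\cite{B62} and Held and Karp~\cite{HK62}, does this in $2^{O(n)}$ time and makes no use of the geometry. For \etsp the geometry helps a great deal. Kann~\cite{K92} and Hwang~\etal~\cite{HCL93} solved the planar problem in $n^{O(\sqrt n)}$ time, and Smith and Wormald~\cite{SW98} obtained $n^{O(n^{1-1/d})}$ in~$\Reals^d$. De~Berg~\etal~\cite{BBKK18} removed the logarithm from the exponent.

All of these algorithms rest on exchanging two edges. Such an exchange shows that a shortest tour does not cross itself in the plane, and that few long edges can meet a small cube. It follows that the tour has small separators. In vehicle routing, an exchange between two different tours changes their loads and is usually infeasible. Optimal tours may therefore cross, and we will see that linearly many long edges can leave a tiny cluster of customers. We are not aware of any earlier algorithm for \cvrp with running time $2^{O(n^{1-c})}$, even when $k=3$ and the points lie on a planar grid of polynomial size.

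\mypara{Our contribution.}
We give such an algorithm for all capacities. Let $\Phi$ be the \emph{spread} of $P$, that is, the ratio of the largest to the smallest distance between two customers, and let $L:=1+\log_2\Phi$. If the coordinates are $b$-bit integers, then $L=O(b)$. The position of the depot is unrestricted. Our results hold for any fixed $d\geq 2$.
\begin{itemize}
\item \emph{A packing property.} In an optimal solution, a cube of side length $D$ contains customers of only $O(k^{3d/2-1})$ tours whose customer sets have diameter about~$D$. In the plane the bound is~$O(k^2)$. The proof replaces the exchange of two edges by an exchange among many tours, in which each tour frees one unit of capacity and these units are relayed until whole tours can be dissolved.
\item \emph{Arbitrary capacities.} We solve \cvrp in $n^{O(\tau)}$ time, where
\begin{equation}\label{eq:tau}
\tau:=\min\Bigl\{\,n^{1-1/d}+n/k,\ \ \sqrt{k}\,n^{1-1/d}+k^{3d/2-1}L\,\Bigr\}.
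\end{equation}
In the plane we have $\tau=O(n^{2/3}L^{1/3})$ for every~$k$.
\item \emph{Constant capacities.} For fixed $k$ we improve the running time to $2^{O(n^{1-1/d}+L\log^2 n)}$. For polynomial spread, and indeed for much larger spread, this is the bound of De~Berg~\etal~\cite{BBKK18} for \etsp.
\end{itemize}
Both algorithms are deterministic. As is customary for \etsp, we work in the real RAM, where distances can be computed, added and compared in constant time.

\mypara{Notation and terminology.}
We assume that the customers are distinct points, that $n\geq 2$, and that $k\leq n$. Hidden constants depend only on~$d$, except in Section~\ref{sec:const}. We write $r(p):=|op|$. A \emph{tour} is a cycle $T=(o,p_1,\ldots,p_j,o)$ with \emph{load} $j\leq k$, and $\|T\|$ is its length. The edges $p_ip_{i+1}$ are its \emph{inner edges}. The \emph{diameter} of $T$ is the diameter of $\{p_1,\ldots,p_j\}$, so the depot does not count. A \emph{solution} is a set of tours that serves every customer exactly once.

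Cubes are closed and axis-parallel. For a cube $\sigma$ with center $z$, let $\sigma(t)$ be the cube of side length $t$ centered at~$z$. Thus $p\in\sigma(t)$ if and only if $s(p)\leq t$, where $s(p):=2\|p-z\|_\infty$. Note that $|s(p)-s(q)|\leq 2|pq|$. A cube \emph{cuts} an inner edge if it contains exactly one of its endpoints, and it cuts a tour if it cuts one of its inner edges.

We often describe a tour by a closed walk that passes through the depot and through the customers assigned to it. The walk can then be shortcut to a tour that is no longer. We also use two elementary facts.

\begin{observation}\label{obs:basic}
(i) Every subset of the tours of an optimal solution is an optimal solution for the customers it serves.
(ii) Some optimal solution has at most $3n/k$ tours.
\end{observation}
\begin{proof}
A cheaper solution for the subset would improve the whole solution, which proves~(i). For~(ii), take an optimal solution with the fewest tours. Two tours of load at most $k/2$ could be concatenated, so there is at most one such tour. Hence there are at most $2n/k+1\leq 3n/k$ tours.
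\end{proof}

The next lemma collects two classical bounds.

\begin{lemma}[Few~\cite{F55}; Haimovich and Rinnooy Kan~\cite{HR85}]\label{lem:classic}
Let $Z$ be a multiset of $N$ points in a cube of side length~$\ell$.
\begin{enumerate}
\item[(i)] There is a cycle through $Z$ of length $O(\ell N^{1-1/d})$.
\item[(ii)] If $k$ divides $N$, then $Z$ has a solution of length at most $\frac{2}{k}\sum_{p\in Z}r(p)+O(\ell N^{1-1/d})$.
\end{enumerate}
\end{lemma}
Part~(ii) follows by cutting the cycle of part~(i) into paths of $k$ points, with a uniformly random offset. Each point is then the first of its path with probability $1/k$, and the last with probability~$1/k$.

%--------------------------------------------------------------------
\section{The length of an optimal solution inside a cube}\label{sec:length}
%--------------------------------------------------------------------
We start with a bound that is useful when there are few tours. Its proof uses patching in the manner of Karp~\cite{K77} and Arora~\cite{A98}, while redistributing the customers so that every tour keeps its load.

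\begin{lemma}\label{lem:length}
Let $\cS$ be an optimal solution with $n$ customers and $m$ tours, and let $\sigma$ be a cube of side length~$\ell$.
\begin{enumerate}
\item[(i)] The parts of the tours that lie inside $\sigma$ have total length $O(\ell(n^{1-1/d}+m))$.
\item[(ii)] If $t$ is uniformly distributed in $[\ell,3\ell]$, then the expected number of inner edges cut by $\sigma(t)$ is $O(n^{1-1/d}+m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K:=n^{1-1/d}+m$, and let $F(t)$ be the length of $\cS$ inside~$\sigma(t)$. For all but finitely many~$t$, the boundary of $\sigma(t)$ avoids $P\cup\{o\}$ and meets the edges only in proper crossings. We consider only such~$t$. Let $\chi_T$ be the number of crossings of a tour $T$, and let $X(t):=\sum_T\chi_T$. Since $s$ changes at rate at most~$2$ along an edge, we have
\begin{equation}\label{eq:coarea}
\int_0^{b}X(t)\,dt\leq 2F(b)\qquad\text{for all }b>0.
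\end{equation}

Fix $t$. We delete everything inside $\sigma(t)$ and repair the solution. Take a path of length $O(tn^{1-1/d})$ through the customers in~$\sigma(t)$. Split it into consecutive blocks, one for each tour $T$ that meets $\sigma(t)$, such that the block of $T$ has as many customers as $T$ had in~$\sigma(t)$.

If $\chi_T>0$, then what remains of $T$ is a set of arcs whose endpoints are the $\chi_T$ crossings, and $\chi_T$ is even. Add a cycle of length $O(t\chi_T^{1-1/d})$ through the crossings, and a second copy of every other edge of this cycle. The result is connected and has even degrees, so it is a closed walk. At one crossing we insert a detour that runs through the block of $T$, and also through the depot if $o\in\sigma(t)$. If $\chi_T=0$, then $T$ lies inside $\sigma(t)$, and we use a closed walk from the depot through the block. In both cases the walk through the block exceeds the length of the block by~$O(t)$.

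All loads are unchanged, so we obtain a solution. Because $\cS$ is optimal,
\[
F(t)\leq O(tn^{1-1/d})+\sum_T O\bigl(t\chi_T^{1-1/d}+t\bigr)\leq CtK+\tfrac{1}{16}\,tX(t)
\]
for a constant~$C$. Here we used that any constant multiple of $\chi^{1-1/d}$ is at most $\chi/16+O(1)$.

Now let $a>0$. By~\eqref{eq:coarea} there is a $t\in[a,2a]$ with $X(t)\leq 2F(2a)/a$. Therefore $F(a)\leq F(t)\leq 2CaK+F(2a)/4$. The function $f(a):=F(a)/a$ thus satisfies $f(a)\leq 2CK+f(2a)/2$. It is bounded, since each edge contributes at most $\sqrt d$ to it. Taking suprema gives $f\leq 4CK$, which proves~(i).

Every edge cut by $\sigma(t)$ contributes to~$X(t)$. By~\eqref{eq:coarea}, the expectation in~(ii) is therefore at most $F(3\ell)/\ell=O(K)$.
\end{proof}

%--------------------------------------------------------------------
\section{A packing property for tours}\label{sec:packing}
%--------------------------------------------------------------------
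When $k$ is small there are many tours, and Lemma~\ref{lem:length} says little. In this section we show that only few tours of similar size can be close together. From now on we write $\kappa:=k^{3d/2-1}$.

\begin{theorem}\label{thm:packing}
Let $\sigma$ be a cube of side length $D>0$. In any optimal solution, the number of tours that have diameter in $[D,2D]$ and serve a customer in $\sigma$ is $O(\kappa)$.
\end{theorem}

Let $m$ be the number of these tours. By Observation~\ref{obs:basic}(i) we may discard all other tours. We scale so that $D=1$, and then all customers lie in a cube of side length~$5$. We may assume $k\geq 2$, since otherwise all diameters are zero.

Assume for a contradiction that $m\geq\eps^{-d}\kappa$, where $\eps>0$ is a sufficiently small constant. The hidden constants below do not depend on~$\eps$. From $m^{-1/d}\leq\eps k^{-3/2+1/d}$ and $d\geq 2$ we get
\begin{equation}\label{eq:small}
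(k/m)^{1/d}\leq k^{1-1/d}m^{-1/d}\leq\eps/\sqrt{k}
\qquad\text{and}\qquad
k\,m^{-1/d}\leq\eps .
\end{equation}

We construct a shorter solution in four steps. First we show that many tours have most of their customers near their far end, and at least one customer much closer to the depot. Second, we put these tours into groups. Third, we dissolve one tour in every group, using the capacity that the other tours gain by giving up their close customer. Fourth, we serve the abandoned customers by new tours, which need not travel as far.

\mypara{Step 1: The shape of a typical tour.}
Let $f_T$ be a customer of $T$ that is farthest from the depot. We add dummy customers at the location of $f_T$ until $T$ has load exactly~$k$. This does not change the length of the solution, and it cannot decrease the optimum, so the solution remains optimal. From here on dummies count as ordinary customers.

The \emph{depth} of a customer $p$ of $T$ is $h(p):=r(f_T)-r(p)\geq 0$. The \emph{excess} of $T$ is
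\[
\ex(T):=\|T\|-\frac2k\sum_{p\in T}r(p)=\bigl(\|T\|-2r(f_T)\bigr)+\frac2k\sum_{p\in T}h(p).
\]
Both terms on the right are nonnegative. By optimality and Lemma~\ref{lem:classic}(ii), the total excess is $O((mk)^{1-1/d})$. By~\eqref{eq:small}, the average excess is thus $O(\eps/\sqrt k)$. Hence there is an $\eta>0$ with $\eta=O(\eps/\sqrt k)$ such that at least $m/2$ tours have excess at most~$\eta$. We call these tours \emph{lean}. We take $\eps$ so small that $\eta\leq 1/48$.

Let $T$ be lean. For two of its customers $p,q$, let $T[p,q]$ be the path of inner edges between them. The rest of $T$ has length at least $r(p)+r(q)$. Bounding each of the two terms of the excess by $\eta$ therefore gives
\begin{equation}\label{eq:lean}
\|T[p,q]\|\leq\eta+h(p)+h(q)
\qquad\text{and}\qquad
\sum_{p\in T}h(p)\leq k\eta/2 .
\end{equation}
Let $g:=\lfloor\sqrt{k/2}\rfloor$, so that $g\geq 1$ and $g=\Theta(\sqrt k)$.

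\begin{observation}\label{obs:lean}
Every lean tour $T$ has
\begin{enumerate}
\item[(i)] a customer $q_T$ of depth at least $1/3$, and
\item[(ii)] a set $B_T$ of $g$ customers of depth at most $\eta$ that lie on a subpath of length at most~$3\eta/g$.
\end{enumerate}
\end{observation}
\begin{proof}
Two customers of $T$ are at distance at least~$1$. By~\eqref{eq:lean}, one of them has depth at least $(1-\eta)/2\geq 1/3$.

Again by~\eqref{eq:lean}, at least $k/2\geq g^2$ customers have depth at most $\eta$, and they lie on a subpath of length at most~$3\eta$. Take $g^2$ of them and split them, in the order of $T$, into $g$ sets of size~$g$. One of these sets spans length at most~$3\eta/g$.
\end{proof}
We call $B_T$ the \emph{bundle} of $T$, and we call its first customer $a_T$ the \emph{anchor} of~$T$. Note that $q_T\notin B_T$.

\mypara{Step 2: Forming groups.}
Partition the cube of side length $5$ into $\lfloor(m/(4k))^{1/d}\rfloor^d$ equal cubical cells. By~\eqref{eq:small} there is at least one cell when $\eps$ is small, and the cells have diameter
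\[
\rho=O\bigl((k/m)^{1/d}\bigr)=O(\eps/\sqrt k).
\]
Assign each lean tour to a cell containing its anchor. In each cell, form as many disjoint \emph{groups} of exactly $k$ lean tours as possible. Fewer than $k$ tours per cell are left over, which is at most $m/4$ in total. The number $G$ of groups therefore satisfies $m/(4k)\leq G\leq m/k$.

By Lemma~\ref{lem:classic}(i) and~\eqref{eq:small}, the anchors of a group lie on a path of length $O(\rho k^{1-1/d})=O(km^{-1/d})=O(\eps)$. We call it the \emph{anchor path} of the group.

\mypara{Step 3: Dissolving one tour per group.}
Fix a group, and let $V$ be any tour in it. Call a customer of $V$ \emph{shallow} if its depth is at most $1/48$, and let $j$ be the number of shallow customers. By~\eqref{eq:lean} we have $j\geq k/2$. Since $q_V$ is not shallow, we also have $j\leq k-1$. We can thus choose $j$ other tours of the group, which we call \emph{receivers}.

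Split the shallow customers, in the order of $V$, into \emph{runs} of $g$ customers, where the last run may be smaller. Split the receivers, in the order of the anchor path, into \emph{chains} of the same sizes. For a run $R$ of size $u$ and the corresponding chain $T_1,\ldots,T_u$, we reassign customers as follows.
\begin{itemize}
\item The tour $T_1$ takes the $u$ customers of~$R$.
\item For $1\leq i<u$, the tour $T_{i+1}$ takes $u-i$ customers from the bundle of~$T_i$.
\item Every tour $T_i$ gives up its customer $q_{T_i}$.
\end{itemize}
The tour $T_i$ gains $u-i+1$ customers and loses equally many, so its load is still~$k$. It serves its new customers by a detour that starts and ends at the location of its anchor. All detours are inserted before any customer is shortcut, so it does not matter if an anchor changes hands.

We now bound the total length of the detours in the group. The detour of $T_{i+1}$ has length at most $2|a_{T_i}a_{T_{i+1}}|+6\eta/g$. Over all chains, these detours sum to at most twice the length of the anchor path plus $6k\eta/g$, which is~$O(\eps)$.

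For the detour of $T_1$, let $p_R$ be a customer of smallest depth in $R$, and let $\lambda_R$ be the length of the subpath of $V$ spanned by~$R$. The detour goes to $p_R$, traverses this subpath twice, and returns. We have $|a_{T_1}a_V|\leq\rho$, and~\eqref{eq:lean} gives $|a_Vp_R|\leq 2\eta+h(p_R)$. So the detour has length at most
\[
2\bigl(\rho+2\eta+h(p_R)\bigr)+2\lambda_R .
\]
There are $O(\sqrt k)$ runs, so the terms involving $\rho$ and $\eta$ sum to~$O(\eps)$. In a run of size $g$, the depth $h(p_R)$ is at most the average depth, and in the last run it is at most~$1/48$. By~\eqref{eq:lean} we get
\[
\sum_R h(p_R)\leq\frac{k\eta}{2g}+\frac1{48}=\frac1{48}+O(\eps)
\qquad\text{and}\qquad
\sum_R\lambda_R\leq\eta+\frac{2}{48}.
\]
Altogether, the receivers of the group become longer by at most $1/8+O(\eps)$. We now delete~$V$.

\mypara{Step 4: Serving the abandoned customers.}
Each group leaves exactly $k$ customers unserved: the $j$ customers $q_T$ of its receivers, and the $k-j$ customers of $V$ that are not shallow. The latter are at distance at most $r(f_V)$ from the depot. For a receiver $T$ and small $\eps$ we have
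\[
r(q_T)\leq r(f_T)-\tfrac13\leq r(a_T)+\eta-\tfrac13\leq r(a_V)+\rho+\eta-\tfrac13\leq r(f_V)-\tfrac14 .
\]
Since $j\geq k/2$, the unserved customers of the group satisfy
\[
\frac2k\sum r(p)\leq 2r(f_V)-\tfrac14\leq\|V\|-\tfrac14 .
\]
We pool the unserved customers of all groups and apply Lemma~\ref{lem:classic}(ii) to them. There are $Gk\leq m$ of them. By $m\leq 4Gk$ and~\eqref{eq:small}, the additive term in that lemma is $O(m^{1-1/d})=O(Gkm^{-1/d})=O(G\eps)$.

All customers are now served, and the total length has changed by at most
\[
G\bigl(-\tfrac14+\tfrac18+O(\eps)\bigr).
\]
This is negative for small $\eps$, contradicting optimality. This proves Theorem~\ref{thm:packing}.

\begin{corollary}\label{cor:large}
Let $\sigma$ be a cube of side length $\ell$ that contains at least two customers. In any optimal solution, $O(\kappa L)$ tours of diameter at least $\ell$ serve a customer in~$\sigma(3\ell)$.
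\end{corollary}
\begin{proof}
Two customers are at distance at most $\sqrt d\,\ell$, so all diameters are at most $\sqrt d\,\ell\,\Phi$. The relevant diameters are thus covered by $O(L)$ intervals $[D,2D]$ with $D\geq\ell$. For each interval, cover $\sigma(3\ell)$ by $3^d$ cubes of side length $D$ and apply Theorem~\ref{thm:packing}.
\end{proof}

%--------------------------------------------------------------------
\section{Separators for optimal solutions}\label{sec:sep}
%--------------------------------------------------------------------
In this section we fix an optimal solution $\cS$ with at most $3n/k$ tours, and we let $\tau$ be as in~\eqref{eq:tau}. Put $\alpha:=1-5^{-d}$. We prove the following separator theorem.

\begin{theorem}\label{thm:sep}
For every $Q\subseteq P$ with $|Q|>5^d$ there is a cube that cuts $O(\tau)$ inner edges of $\cS$ and that has at most $\alpha|Q|$ points of $Q$ inside it and at most $\alpha|Q|$ outside it.
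\end{theorem}

We follow Smith and Wormald~\cite{SW98} in taking a smallest cube with many points and enlarging it by a random factor. The next observation takes care of the balance.

\begin{observation}\label{obs:balance}
Let $|Q|>5^d$, let $\sigma$ be a smallest cube containing at least $|Q|/5^d$ points of $Q$, and let $\ell$ be its side length. Then $\sigma$ contains at least two points of~$Q$. For every $t\in[\ell,3\ell]$, at most $\alpha|Q|$ points of $Q$ lie inside $\sigma(t)$, and at most $\alpha|Q|$ lie outside it.
\end{observation}
\begin{proof}
The first claim and the bound for the outside follow from the choice of~$\sigma$. The cube $\sigma(3\ell)$ is covered by $4^d$ cubes of side length $3\ell/4$, each containing fewer than $|Q|/5^d$ points of~$Q$. Finally, $(4/5)^d\leq\alpha$.
\end{proof}

Theorem~\ref{thm:sep} now follows from the next lemma.

\begin{lemma}\label{lem:cut}
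Let $\sigma$ be a cube of side length $\ell$ that contains at least two customers, and let $t$ be uniformly distributed in $[\ell,3\ell]$. Then the expected number of inner edges of $\cS$ cut by $\sigma(t)$ is~$O(\tau)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:length}(ii) gives the bound $O(n^{1-1/d}+n/k)$. It remains to prove the bound $O(\sqrt k\,n^{1-1/d}+\kappa L)$.

Only tours of positive diameter that serve a customer in $\sigma(3\ell)$ can be cut. By Corollary~\ref{cor:large}, $O(\kappa L)$ of them have diameter at least~$\ell$. These tours form an optimal solution for their own customers. By Lemma~\ref{lem:length}(ii), they contribute $O(n^{1-1/d}+\kappa L)$.

For $i\geq1$, put $D:=2^{-i}\ell$ and consider the tours with diameter in $[D,2D)$. Partition $\sigma(3\ell)$ into $(3\cdot2^i)^d$ cells of side length $D$, and assign each such tour to a cell containing one of its customers. Suppose cell $c$ gets $m_c$ tours, serving $n_c$ customers in total. Theorem~\ref{thm:packing} gives $m_c=O(\kappa)$, and so $n_c=O(k\kappa)$.

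The inner edges of these $m_c$ tours lie in a cube of side length~$5D$. By Lemma~\ref{lem:length}(i), applied to these tours alone, their total length is $O(D(n_c^{1-1/d}+m_c))$. An edge $e$ is cut with probability at most~$|e|/\ell$. Hence the tours of class $i$ contribute $O(x_i+y_i)$, where
\[
x_i:=2^{-i}\sum_c m_c\qquad\text{and}\qquad y_i:=2^{-i}\sum_c n_c^{1-1/d}.
\]

We have $x_i=O(\min\{2^{i(d-1)}\kappa,\ 2^{-i}n/k\})$. The first expression grows geometrically with $i$, the second decays geometrically, and they are equal when $2^{id}=n/(k\kappa)$. Since $k\kappa=k^{3d/2}$, it follows that
\[
\sum_i x_i=O\Bigl(\frac nk\Bigl(\frac{k\kappa}{n}\Bigr)^{1/d}\Bigr)=O\bigl(\sqrt k\,n^{1-1/d}\bigr).
\]
Similarly,
\[
y_i=O\Bigl(\min\bigl\{2^{i(d-1)}(k\kappa)^{1-1/d},\ \ n^{1-1/d},\ \ 2^{-i}n\bigr\}\Bigr),
\]
where the middle bound is H\"older's inequality. We use the first bound when $2^{id}\leq n/(k\kappa)$ and the third when $2^{id}\geq n$. Both ranges sum to $O(n^{1-1/d})$. For the $O(\log(2k))$ values of $i$ in between we use the middle bound. Thus $\sum_i y_i=O(n^{1-1/d}\log(2k))=O(\sqrt k\,n^{1-1/d})$.
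\end{proof}

The corresponding lemma for \etsp does not involve the spread. We end this section by showing that Lemma~\ref{lem:cut} cannot do without it, even for constant capacity.

\begin{theorem}\label{thm:spread}
Let $d=2$ and $k=4$. For every multiple $n$ of $16$ there is an instance with $n$ customers, and a unit square $\sigma$ containing at least two of them, with the following property. In every optimal solution, every square $\sigma(t)$ with $1\leq t\leq3$ cuts at least $n/48$ inner edges.
\end{theorem}
\begin{proof}
Let $M:=n/16$. For $1\leq j\leq M$ put $\phi_j:=3^{j-M}/2$. Let $\gamma:=\cos\phi_1-\cos2\phi_1$, so that $0<\gamma<1/2$, and let $\Lambda:=4/\gamma>8$. Place a \emph{remote} customer $q_j$ at distance $\Lambda^j$ from the origin and at polar angle~$\phi_j$. Place the other $15M$ customers in a cluster within distance $\xi$ of the origin, and place the depot at~$(R,0)$. The square $\sigma$ is centered at the origin, so all remote customers lie outside~$\sigma(3)$.

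Let $x(v)$ denote the first coordinate of a vector $v$. As $R\to\infty$ and $\xi\to0$, the length of a tour $(o,p_1,\ldots,p_j,o)$ equals $2R+o(1)$ plus its \emph{reduced length}
\[
\sum_i|p_ip_{i+1}|-x(p_1)-x(p_j),
\]
in which cluster points are treated as lying at the origin. For large $R$ and small $\xi$, an optimal solution therefore has exactly $4M$ tours, all of load~$4$. Moreover, no solution with $4M$ tours has a total reduced length that is smaller by $1$ or more.

Put $e(v):=|v|-x(v)$, and note that $e(q_j)\leq|q_j|$. We claim that
\begin{equation}\label{eq:remote}
e(q_j-q_i)\geq e(q_j)+\gamma|q_i|\qquad\text{for all }i\neq j.
\end{equation}
If $i<j$, then projecting onto the direction of $q_j$ gives $|q_j-q_i|\geq|q_j|-|q_i|\cos(\phi_j-\phi_i)$. Hence $e(q_j-q_i)-e(q_j)\geq|q_i|(\cos\phi_i-\cos(\phi_j-\phi_i))$. This is at least $\gamma|q_i|$, because $\phi_j-\phi_i\geq2\phi_i$ and $\cos\phi-\cos2\phi$ is increasing on $[0,1/2]$. If $i>j$, then $x(q_i)\geq x(q_j)$, and so $e(q_j-q_i)\geq|q_i|-|q_j|\geq e(q_j)+|q_i|/2$. This proves~\eqref{eq:remote}.

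Suppose an optimal solution has a tour $T$ with four remote customers. Let $q_a$ be the one of smallest index, and direct the three inner edges of $T$ away from~$q_a$. The reduced length of $T$ is $-2x(q_a)$ plus the sum of $e(\cdot)$ over these three edge vectors. At least one edge has a tail other than $q_a$, and this tail has norm at least~$\Lambda|q_a|$. By~\eqref{eq:remote}, the reduced length of $T$ is at least
\[
-2|q_a|+\sum_{q\in T,\ q\neq q_a}e(q)+4|q_a|\ \geq\ \sum_{q\in T}e(q)+|q_a| .
\]
At least $3M\geq 3$ tours serve only cluster points, and they have reduced length~$0$. Replace $T$ and three such tours by four tours, each serving three cluster points and then one remote customer of~$T$. The new tours have total reduced length $\sum_{q\in T}e(q)$. This saves more than $1$, a contradiction.

So every tour that serves a remote customer also serves a cluster point. There are at least $M/3=n/48$ such tours, and $\sigma(t)$ cuts each of them.
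\end{proof}

%--------------------------------------------------------------------
\section{An algorithm for arbitrary capacities}\label{sec:alg}
%--------------------------------------------------------------------
We now turn the separator theorem into an algorithm.

\begin{theorem}\label{thm:main}
For any fixed $d\geq2$, \cvrp can be solved in $n^{O(\tau)}$ time, with $\tau$ as in~\eqref{eq:tau}. For every capacity $k$ we have $\tau=O(n^{1-2/(3d)}L^{2/(3d)})$.
\end{theorem}

For the second statement, put $k_0:=(n/L)^{2/(3d)}$. If $k\geq k_0$, then the first expression in~\eqref{eq:tau} is $O(n/k_0)$. If $k<k_0$, then $\kappa L\leq n/k_0$ and $\sqrt k\,n^{1-1/d}\leq n^{1-2/(3d)}\leq n/k_0$. The rest of the section proves the first statement.

\mypara{A hierarchy of separators.}
Let $\cS$ be the optimal solution fixed in Section~\ref{sec:sep}. For $U\subseteq P$, let $\partial U$ be the set of customers in $U$ that are joined by an inner edge of $\cS$ to a customer outside~$U$.

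\begin{lemma}\label{lem:tree}
There is a binary tree of depth $O(\log n)$ whose nodes are nonempty subsets of $P$, with the following properties. The root is $P$, and every leaf has at most $5^d$ customers. The children of a node $U$ are the parts of $U$ inside and outside some cube. Every node $U$ satisfies $|\partial U|=O(\tau)$.
\end{lemma}
\begin{proof}
Let $c\tau$ be the bound in Theorem~\ref{thm:sep}, and put $w:=\max\{5^d,\,2c\tau/(1-\alpha)\}$. If we split $U$ by a cube from that theorem, then each part $U'$ satisfies $|\partial U'|\leq|U'\cap\partial U|+c\tau$.

We split in rounds, until at most $5^d$ customers remain. A round starts with a set $U$ such that $|\partial U|\leq w$, which holds for~$P$. We first split $U$ using Theorem~\ref{thm:sep} with $Q=U$. Each part $U'$ has size at most $\alpha|U|$ and satisfies $|\partial U'|\leq w+c\tau$. If $|\partial U'|>5^d$, then we split $U'$ using the theorem with $Q=\partial U'$. The resulting parts have boundary size at most $\alpha(w+c\tau)+c\tau\leq w$. So the invariant is restored in either case, and $O(\log n)$ rounds suffice.
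\end{proof}

Let $H=O(\log n)$ and $W=O(\tau)$ be the bounds on the depth and on the boundary size in Lemma~\ref{lem:tree}. The tree depends on $\cS$, which we do not know. We therefore work with the family $\cU$ of all nonempty sets obtainable from $P$ in at most $H$ steps, where a step keeps either the points inside or the points outside an axis-parallel box. Boxes induce only $O(n^{2d})$ subsets of $P$. Hence $\cU$ has size $n^{O(\log n)}$ and can be listed in this amount of time. It contains every node of the tree.

\mypara{Partial solutions and signatures.}
A \emph{partial solution} for $U$ is a partition of $U$ into paths with at most $k$ customers each, where every path is labeled \emph{open} or \emph{closed}. A path may consist of a single customer. The \emph{cost} of a partial solution is the total length of its paths, plus $r(p)+r(q)$ for every closed path with ends $p$ and~$q$. Its \emph{signature} lists the two ends and the load of every open path. Solutions of the original instance are exactly the partial solutions for $P$ with empty signature.

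Given partial solutions for two disjoint sets, a \emph{merge} concatenates some of their open paths end to end, keeping all loads at most $k$, and then closes some of the open paths that result. This gives a partial solution for the union. The possible merges, their additional cost, and the resulting signature are determined by the two given signatures.

\mypara{The algorithm.}
We keep a table entry $A[U,\Sigma]$ for every $U\in\cU$ and every signature $\Sigma$ with at most $W$ open paths. Algorithm~\ref{alg:dp} fills the table.

\begin{algorithm}[ht]
\caption{CVRP-DP$(P,o,k)$}\label{alg:dp}
\textbf{Input:} A set $P$ of customers, a depot $o$, and a capacity $k$\\
\textbf{Output:} The length of an optimal solution
\begin{algorithmic}[1]
\State Compute $\cU$ and set all table entries to $\infty$
\ForAll{$U\in\cU$, in order of increasing size}
  \If{$|U|\leq5^d$}
    \State Compute all entries $A[U,\cdot]$ by brute force
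  \Else
    \ForAll{partitions of $U$ into $U_1,U_2\in\cU$}
      \ForAll{finite entries $A[U_1,\Sigma_1]$ and $A[U_2,\Sigma_2]$}
        \ForAll{merges of $\Sigma_1$ and $\Sigma_2$ that leave at most $W$ open paths}
          \State Let $\Sigma$ be the resulting signature and $\Delta$ the additional cost
          \State $A[U,\Sigma]:=\min\{A[U,\Sigma],\ A[U_1,\Sigma_1]+A[U_2,\Sigma_2]+\Delta\}$
        \EndFor
      \EndFor
    \EndFor
  \EndIf
\EndFor
\State \Return $A[P,\emptyset]$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:dp} returns the length of an optimal solution.
\end{lemma}
\begin{proof}
By induction, every finite entry $A[U,\Sigma]$ is the cost of a partial solution for $U$ with signature~$\Sigma$. So the output is at least the optimum.

Conversely, let $U$ be a node of the tree from Lemma~\ref{lem:tree}. Let $\cS_U$ consist of the maximal paths of inner edges of $\cS$ within $U$, including single customers. A path is closed if it contains all customers of its tour, and open otherwise. Every open path has an end in $\partial U$, so there are at most $W$ open paths. If $U$ has children $U_1$ and $U_2$, then $\cS_U$ is a merge of $\cS_{U_1}$ and~$\cS_{U_2}$. By induction from the leaves, the entry for $U$ and the signature of $\cS_U$ is at most the cost of~$\cS_U$. For $U=P$ this cost is the optimum.
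\end{proof}
The tours themselves are obtained by recording which merge gave each entry its value.

\mypara{Analysis of the running time.}
There are at most $(n^2k+1)^W=n^{O(\tau)}$ signatures. A merge is specified by orienting at most $2W$ paths, arranging them into sequences, and labeling the sequences. Since $W=O(n)$, there are $W^{O(W)}=n^{O(\tau)}$ merges for each pair of signatures. The total time is therefore $|\cU|^{O(1)}\cdot n^{O(\tau)}$. Because $\tau\geq\sqrt n$, this is $n^{O(\tau)}$, which proves Theorem~\ref{thm:main}.

%--------------------------------------------------------------------
\section{A faster algorithm for constant capacities}\label{sec:const}
%--------------------------------------------------------------------
For constant $k$, Theorem~\ref{thm:main} gives a running time of $n^{O(n^{1-1/d}+L)}$. In this section we remove the logarithmic factor from the main term of the exponent. Hidden constants may now depend on~$k$.

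\begin{theorem}\label{thm:const}
For any fixed $d\geq2$ and fixed $k$, \cvrp can be solved in $2^{O(n^{1-1/d}+L\log^2n)}$ time.
\end{theorem}

We will guess the set of all customers whose tours are cut by a separator. Once these customers are removed, the two sides are independent instances. To keep the number of guesses small we use the distance-based separators of De~Berg~\etal~\cite{BBKK18}, which have few points near their boundary. Theorem~\ref{thm:packing} takes the place of their packing property for edges.

\begin{lemma}\label{lem:cand}
Let $U\subseteq P$ have size $N>5^d$, and put $\nu:=N^{1-1/d}$. In $2^{O(\nu+L\log N)}$ time we can compute a cube and a family of \emph{candidate sets}, each a subset of $U$ of size $O(\nu+L)$, with the following properties.
\begin{enumerate}
\item[(i)] At most $\alpha N$ points of $U$ lie inside the cube, and at most $\alpha N$ lie outside it.
\item[(ii)] For every optimal solution for $U$, the customers of the tours cut by the cube form a candidate set.
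\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ and $\ell$ be as in Observation~\ref{obs:balance} with $Q=U$. We can find $\sigma$ in polynomial time by trying all boxes spanned by coordinates of the points. Our cube will be $\sigma(t)$ for some $t\in[\ell,3\ell]$, which gives~(i).

Put $\delta:=\ell N^{-1/d}$, and for $i\geq0$ define
\[
U_i:=\{p\in U:\ |s(p)-t|\leq2^{i+2}\delta\}.
\]
If $t$ is uniformly distributed in $[\ell,3\ell]$, then the expected size of $U_i$ is at most $2^{i+2}\nu$. The expectation of $\sum_i4^{-i}|U_i|$ is thus at most~$8\nu$. Hence there is a $t$ such that $|U_i|\leq8\cdot4^i\nu$ for all~$i$. This condition is trivial for $i>\log_2N$, so it changes at only $O(N\log N)$ values of $t$, and we can find such a $t$ in polynomial time.

Consider an optimal solution for~$U$. If a tour is cut by $\sigma(t)$ and has diameter less than $2^{i+1}\delta$, then all its customers lie in~$U_i$. We distinguish three types of cut tours.
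\begin{itemize}
\item \textbf{Diameter less than $2\delta$.} The customers of these tours form a subset of $U_0$. This set has size $O(\nu)$, so there are $2^{O(\nu)}$ possibilities.
\item \textbf{Diameter in $[2^i\delta,2^{i+1}\delta)$, where $i\geq1$ and $2^i\delta<\ell$.} The shell that defines $U_i$ can be covered by $O((\ell/(2^i\delta))^{d-1})=O(2^{-i}\nu)$ cubes of side length~$2^i\delta$. By Theorem~\ref{thm:packing}, these tours have at most $a_i=O(2^{-i}\nu)$ customers in total. For $0<\theta\leq1$, the number of subsets of $U_i$ of size at most $a_i$ is at most $\theta^{-a_i}(1+\theta)^{|U_i|}$. With $\theta=8^{-i}$ this is $2^{O(i2^{-i}\nu)}$.
\item \textbf{Diameter at least $\ell$.} The spread of $U$ is at most $\Phi$. By Corollary~\ref{cor:large}, these tours have $O(L)$ customers in total, so there are $N^{O(L)}$ possibilities.
\end{itemize}
The candidate sets are all unions of one possibility for the first type, one for each $i$ in the second type, and one for the third type. Since $\sum_i i2^{-i}$ converges, there are $2^{O(\nu+L\log N)}$ candidate sets, and each has size $O(\nu+L)$.
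\end{proof}

\mypara{The algorithm.}
Let $\opt(U)$ be the optimal length for the customer set~$U$. If $|U|\leq5^d$, then we compute it by brute force. Otherwise, let $\sigma^*$ be the cube given by Lemma~\ref{lem:cand}. We claim that
\[
\opt(U)=\min_{C}\Bigl\{\opt(C)+\opt\bigl((U\setminus C)\cap\sigma^*\bigr)+\opt\bigl((U\setminus C)\setminus\sigma^*\bigr)\Bigr\},
\]
where $C$ ranges over the candidate sets. Indeed, every term on the right is the length of a solution for $U$, and by Lemma~\ref{lem:cand}(ii) one of the terms is optimal.

We compute the last two summands recursively. We compute $\opt(C)$ by dynamic programming over the subsets of $C$, removing one tour at a time. This takes $2^{|C|}|C|^{O(k)}$ time.

\mypara{Analysis of the running time.}
Let $\mathrm{time}(N)$ be the largest running time on a subset of $P$ with at most $N$ customers. We have
\[
\mathrm{time}(N)\leq2^{O(N^{1-1/d}+L\log N)}\cdot\mathrm{time}(\alpha N).
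\]
The recursion has depth $O(\log n)$, and the terms $N^{1-1/d}$ decrease geometrically. Hence $\mathrm{time}(n)=2^{O(n^{1-1/d}+L\log^2n)}$, which proves Theorem~\ref{thm:const}.

%--------------------------------------------------------------------
\section{Concluding remarks}
%--------------------------------------------------------------------
We proved a packing property for the tours of an optimal solution to \cvrp and derived two exact algorithms from it. For planar inputs of polynomial spread, the first runs in $2^{O(n^{2/3}\log^{4/3}n)}$ time for every capacity. The second runs in $2^{O(\sqrt n)}$ time for every constant capacity.

\medskip
Two questions remain open. The first concerns intermediate capacities. For planar inputs of polynomial spread, our exponent is $\sqrt n$ up to logarithmic factors when $k$ is polylogarithmic or at least~$\sqrt n$. It is largest around $k=n^{1/3}$, and we have no lower bound showing that this range is harder than \etsp. The proof of Theorem~\ref{thm:packing} shows that, when many tours of similar size crowd together, most of them run almost straight towards the depot. Separators that are elongated in this direction may therefore do better than cubes.

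The second question is whether the dependence on the spread can be removed for small capacities. For $k\geq n^{c}$, with $c>0$ constant, Theorem~\ref{thm:main} already gives a running time of $2^{n^{1-\Omega(1)}}$ for any spread. For constant $k$, Theorem~\ref{thm:spread} shows that a randomly enlarged cube no longer suffices. It would be interesting to know whether instances of exponential spread are really harder.

\end{document}
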